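\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of quantifier elimination]
{An elementary counterexample to quantifier elimination in
Denjoy--Carleman structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nowak found a quasianalytic Denjoy--Carleman structure without
quantifier elimination in the language of restricted quasianalytic
functions and $1/x$, and with a subanalytic curve that is not
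semianalytic. We give a short proof, valid for every non-analytic
quasianalytic Denjoy--Carleman structure. The curve is
$(t^2,F(t))$, where $F$ is Bang's cosine series. The proof uses an
estimate of the Taylor coefficients of $F$ and the implicit function
theorem. It needs no resolution of singularities, no regularity
theorem for power substitutions and no functional analysis.
\end{abstract}

\maketitle

\section{Introduction}

Denef and van den Dries~\cite{DD} proved that the real field with
restricted analytic functions eliminates quantifiers once $1/x$ is
added to the language. Nowak~\cite{N1} (see also~\cite{N2}) showed
that this fails for a certain quasianalytic Denjoy--Carleman class,
as does \L{}ojasiewicz's theorem on the semianalyticity of
subanalytic curves. His proof has three ingredients:
rectilinearization of terms by blow-ups, derivative estimates for
power substitutions, and a refinement of Thilliez's non-extendability
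theorem~\cite{T3}, obtained from Grothendieck's theorems on
(LF)-spaces. Explicit non-extendable germs are
known~\cite{ABBNZ}, but they bear only on the third ingredient.

Our purpose is to prove Nowak's theorem without any of the three.
Section~2 exhibits an even function of the class whose Taylor series
is $\psi(t^2)$, where the coefficients of $\psi$ are too large for the
class. Section~3 shows that every term has constant sign near such a
formal curve $y=\psi(x)$. The main result, Theorem~\ref{main},
follows at once. We then recover, in Theorem~\ref{rich}, Nowak's
additional statement about the language of all definable
quasianalytic functions.

\vspace{1ex}

We recall the setting of~\cite{N1}. A \emph{quasianalytic system}
$\cQ$ consists of sheaves of local $\R$-algebras of smooth functions
on the spaces $\R^m$ such that:
\begin{enumerate}
\item polynomials are $\cQ$-functions;
\item composites of $\cQ$-maps are $\cQ$-maps;
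\item the inverse function theorem, and hence the implicit function
      theorem, holds in $\cQ$;
\item partial derivatives of $\cQ$-functions are $\cQ$-functions;
\item a $\cQ$-function which vanishes for $x_i=a_i$ is divisible by
      $x_i-a_i$ in $\cQ$;
\item a $\cQ$-germ whose Taylor series is zero is itself zero.
\end{enumerate}
We write $\cQ_m$ for the ring of $\cQ$-germs at $0\in\R^m$, $\widehat G$
for the Taylor series of $G$ at $0$, and
$\widehat{\cQ}_1:=\{\widehat g: g\in\cQ_1\}$.

The language $\cL_{\cQ}$ is that of ordered rings with real constants,
the function $1/x$ (where $1/0:=0$), and the \emph{restricted
$\cQ$-functions}. Such a function agrees on $[-1,1]^m$ with a
$\cQ$-function defined near this cube, and is zero off the cube. The
resulting structure on $\R$ is denoted by $\R_{\cQ}$.

\vspace{1ex}

Throughout, $M=(M_n)$ is an increasing log-convex sequence with
$M_0=1$ and
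\begin{equation}\label{M}
 \sum_{n}\frac{M_n}{(n+1)M_{n+1}}=\infty,\qquad
 \sup_{n}\sqrt[n]{\frac{M_{n+1}}{M_n}}<\infty,\qquad
 \sup_{n}\sqrt[n]{M_n}=\infty .
\end{equation}
Put $M'_n:=n!\,M_n$. The Denjoy--Carleman class $\cQ_M$ consists of the
smooth functions which locally satisfy
$|\partial^\alpha f|\le CR^{|\alpha|}M'_{|\alpha|}$ for all $\alpha$,
with some $C,R>0$. Its rings of germs are denoted by $\cQ_m(M)$. The
first two conditions in~\eqref{M} are the standard ones which make
$\cQ_M$ a quasianalytic system, and the third says that it is not the
analytic class (see~\cite{BM,T1}).

Nowak's class is given by a constant multiple of
$(\log\log(n+3))^{n+3}$. Here $M_{n+1}/M_n$ is eventually increasing
and asymptotic to $\log\log n$. So our assumptions hold after finitely
many of these quotients are adjusted, which does not change the class.

\section{Bang's function and the square substitution}

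The function below is due to Bang~\cite{B1}. It appears, with the
same estimates, in~\cite[Section~2]{N1}, where it serves only to show
that the theorem on power substitution is sharp. We shall use it as
the counterexample itself. Even germs which are not functions of $t^2$
within the class are also the known obstruction to Weierstrass
division and preparation~\cite{T1,ABBNZ,PR}.

Put
$$ m_k:=\frac{M'_{k+1}}{M'_k},\qquad c_k:=\frac{M'_k}{(2m_k)^k},\qquad
   F(t):=\sum_{k=0}^{\infty}c_k\cos(2m_kt). $$

\begin{theorem}\label{bang}
The function $F$ is of class $\cQ_M$ on $\R$, and
$\widehat F(t)=\psi(t^2)$ for a series
$\psi\in\R[[x]]\setminus\widehat{\cQ}_1(M)$.
\end{theorem}

\begin{proof}
Since $(m_k)$ increases, $M'_k\,m_k^{n-k}\le M'_n$ for all $k,n\in\N$,
with equality for $k=n$. Hence the sums $s_n:=\sum_k c_k(2m_k)^n$
satisfy
\begin{equation}\label{s}
 M'_n\le s_n\le 2^{n+1}M'_n .
\end{equation}
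Termwise differentiation gives $|F^{(n)}|\le s_n$, so $F$ is of class
$\cQ_M$. It also gives $\widehat F(t)=\psi(t^2)$, where
$\psi=\sum a_nx^n$ and
$$ |a_n|=\frac{s_{2n}}{(2n)!}\ge M_{2n}\ge M_n^2 $$
by log-convexity. If $\psi\in\widehat{\cQ}_1(M)$, then
$|a_n|\le CR^nM_n$ for some $C,R$. Thus $M_n\le CR^n$, contrary
to~\eqref{M}.
\end{proof}

\section{Behaviour of terms along a formal curve}

In this section $\cQ$ is any quasianalytic system, and we fix
$$ \psi=\sum_{j\ge0}a_jx^j\in\R[[x]]\setminus\widehat{\cQ}_1 . $$
For $n\in\N$ put
$$ P_n:=\sum_{j\le n}a_jx^j,\qquad \psi_n:=\frac{\psi-P_n}{x^n},\qquad
   z_n:=\frac{y-P_n(x)}{x^n}. $$
Thus $\psi_n$ is a power series without constant term,
$\psi_n\notin\widehat{\cQ}_1$, and $z_n$ is a function on the half-plane
$x>0$. If $n=m+s$ with $s\ge1$, then
\begin{equation}\label{shift}
 z_m=q(x)+x^sz_n,\qquad \psi_m=q(x)+x^s\psi_n,
\end{equation}
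where $q(x)=a_{m+1}x+\dots+a_nx^s$.

A \emph{horn} of order $n$ is a set
$$ \{(x,y)\in\R^2:\ 0<x<\delta,\ |z_n|<\delta\},\qquad \delta>0 . $$
Horns are open and non-empty. By~\eqref{shift}, a horn contains horns
of every higher order, so a finite intersection of horns contains a
horn. For $G\in\cQ_2$, the function $G(x,z_n)$ is defined on some horn.

\begin{theorem}\label{terms}
Every $\cL_{\cQ}$-term $\tau(x,y)$ has constant sign (positive,
negative or zero) on some horn.
\end{theorem}

The proof is an induction on terms, of a kind familiar from
model theory (cf.~\cite{DMM}). It rests on the following lemma, which
we prove by the classical Newton--Hensel substitution. Related
results on solutions of quasianalytic equations are given
in~\cite{T2} for polynomial equations, and in~\cite[Theorem~1.1]{BBB}
for several variables, with a loss of regularity.

\begin{lemma}\label{unit}
Let $G\in\cQ_2$ be non-zero and $m\in\N$. There are $k,n\in\N$ and
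$U\in\cQ_2$ with $U(0)\ne0$ such that $G(x,z_m)=x^kU(x,z_n)$ on some
horn.
\end{lemma}

\begin{proof}
By~(6), $\widehat G\ne0$. So we can write
$$ \widehat G(x,\psi_m+w)=w^d\,\Gamma(x,w),\qquad
   \Gamma\in\R[[x,w]],\quad \Gamma(x,0)\ne0 . $$
Let $r$ be the order of $\Gamma(x,0)$, and put $s:=r+1$, $n:=m+s$ and
$k:=sd+r$. Then $\Gamma(x,x^sv)$ is $x^r$ times a unit of $\R[[x,v]]$.
With $q$ as in~\eqref{shift}, let
$$ H(x,z):=G(x,q(x)+x^sz)\in\cQ_2 . $$
Substituting $w=x^s(z-\psi_n)$, we obtain
$$ \widehat H=x^k\,(z-\psi_n)^d\cdot\text{unit}. $$
A germ in $\cQ_2$ whose Taylor series is divisible by $x$ vanishes for
$x=0$ by~(6), and so is divisible by $x$ by~(5). Applying this $k$
times, we get $H=x^kU$ with $U\in\cQ_2$ and
$\widehat U=(z-\psi_n)^d\cdot\text{unit}$. As $G(x,z_m)=H(x,z_n)$, it
remains to show that $d=0$.

Suppose $d\ge1$. The germ $L:=\partial^{d-1}U/\partial z^{d-1}\in\cQ_2$
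has Taylor series $(z-\psi_n)\cdot\text{unit}$. In particular,
$L(0)=0$ and $\partial L/\partial z\,(0)\ne0$. By~(3), there is
$g\in\cQ_1$ with $g(0)=0$ and $L(x,g(x))=0$. Taking Taylor series gives
$\psi_n=\widehat g\in\widehat{\cQ}_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{terms}]
We identify functions which agree on some horn. Let
$$ \cA:=\{G(x,z_n):\ G\in\cQ_2,\ n\in\N\},\qquad \cK:=\cA[1/x]. $$
By~\eqref{shift}, finitely many elements of $\cA$ can be written with
the same $n$. Hence $\cA$ is a ring. It contains the constants, $x$ and
$y=a_0+z_0$. By Lemma~\ref{unit}, every non-zero $h\in\cK$ equals
$x^kU(x,z_n)$ with $k\in\Z$, $U\in\cQ_2$ and $U(0)\ne0$. Therefore, for
every $h\in\cK$:
\begin{enumerate}
\item[(a)] $h$ has constant sign on some horn;
\item[(b)] $1/h\in\cK$;
\item[(c)] if $h$ is bounded on some horn, then $h\in\cA$, because
           $h=0$ or $k\ge0$.
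\end{enumerate}
By~(a), it suffices to prove that all terms lie in $\cK$. By~(b), we
need only check that $g(h_1,\dots,h_l)\in\cK$ whenever $g$ is a
restricted $\cQ$-function and $h_1,\dots,h_l\in\cK$.

Take a horn on which each $1-h_i^2$ has constant sign. If one of
these signs is negative, then $g(h_1,\dots,h_l)=0$ there. Otherwise
$(h_1,\dots,h_l)$ maps the horn into $[-1,1]^l$. By~(c), we then have
$h_i=G_i(x,z_n)$ with $G_i\in\cQ_2$ and a common $n$, and by continuity
$(G_1(0),\dots,G_l(0))$ lies in the cube. On the cube, $g$ agrees with a
$\cQ$-function $\widetilde g$ defined in a neighbourhood of it. So
$\widetilde g(G_1,\dots,G_l)\in\cQ_2$ by~(2), and
$g(h_1,\dots,h_l)\in\cA$.
\end{proof}

\begin{corollary}\label{graph}
Suppose that $f:[0,\varepsilon]\to\R$ has the asymptotic expansion
$\psi\notin\widehat{\cQ}_1$ at $0$, that is, $f(x)=P_n(x)+o(x^n)$ for
all $n$. Then no set defined by a quantifier-free $\cL_{\cQ}$-formula
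coincides with the graph of $f$ near $(0,a_0)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{terms}, a quantifier-free formula has constant truth
value on some horn. We may take this horn inside any given
neighbourhood of $(0,a_0)$. It is not contained in the graph, since it
is open. It is not disjoint from the graph either, since
$z_n(x,f(x))\to0$ as $x\to0^+$, for every $n$.
\end{proof}

\section{Construction of the curves}

\begin{theorem}\label{main}
For every sequence $M$ as in Section~1, the curve
$$ V:=\{(t^2,F(t)):\ 0\le t\le1\} $$
is definable in $\R_{\cQ_M}$, but not by a quantifier-free formula.
Thus $\R_{\cQ_M}$ does not eliminate quantifiers in the language of
restricted $\cQ_M$-functions and $1/x$. Moreover, $V$ is
$\cQ_M$-subanalytic and not $\cQ_M$-semianalytic.
\end{theorem}

\begin{proof}
By Theorem~\ref{bang}, $V$ is the image of $[0,1]$ under a $\cQ_M$-map,
so it is definable and $\cQ_M$-subanalytic. It is the graph of
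$F(\sqrt x)$, whose asymptotic expansion at $0$ is
$\psi\notin\widehat{\cQ}_1(M)$. By Corollary~\ref{graph}, no
quantifier-free formula describes $V$ near $(0,F(0))$. In particular,
$V$ is not $\cQ_M$-semianalytic at that point, since every $\cQ_M$-germ
is the germ of a restricted $\cQ_M$-function composed with an affine
map.
\end{proof}

\begin{remark}
The curve in~\cite{N1} is the graph of a function $f$ which satisfies
the $\cQ_M$-estimates on $[0,\varepsilon]$ and does not extend to a germ
in $\cQ_1(M)$. By quasianalyticity on one-sided intervals,
$\widehat f\notin\widehat{\cQ}_1(M)$. So Corollary~\ref{graph} applies
to that curve too.
\end{remark}

This completes the proof of the main result. In a closing remark
of~\cite{N1}, Nowak adds that quantifier elimination still fails in
the language $\cL_{\cD}$, where $\cD\supset\cQ_M$ is the system of all
smooth functions locally definable in $\R_{\cQ_M}$. To recover this we
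use, as he does, two general facts about that structure.
\begin{enumerate}
\item[(i)] The system $\cD$ is quasianalytic, because $\R_{\cQ_M}$ is
o-minimal and polynomially bounded (\cite{RSW,Mi}; see
also~\cite[Section~2]{BBB}).
\item[(ii)] (Puiseux's theorem.) If $g:(0,\varepsilon)\to\R$ is bounded
and definable, there are an integer $p\ge1$ and $u\in\cQ_1(M)$ with
$g(t^p)=u(t)$ for small $t>0$. This is curve
selection~\cite[Section~5]{RSW} for the graph of $g$, with the first
coordinate of the curve normalized to $t^p$.
\end{enumerate}
We also need a classical theorem of Bang~\cite{B1,B2}. For
completeness we include a proof, which follows his method.

\begin{lemma}\label{positive}
If $u\in\cQ_1(M)$ and $u^{(n)}(0)\ge0$ for all $n$, then $\widehat u$ is
convergent.
\end{lemma}

\begin{proof}
Choose $a,C,R>0$ with $|u^{(n)}|\le A_n:=CR^nM'_n$ on $[0,a]$. Let $t_k$
be the largest $t\in[0,a]$ such that
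$$ u^{(n)}\ge-2^{n-k}A_n\quad\text{on } [0,t]\text{ for all } n\in\N. $$
The sequence $(t_k)$ is non-increasing, and only the indices $n<k$
impose a condition. So if $t_k<a$, then $u^{(n)}(t_k)=-2^{n-k}A_n$ for
some $n<k$. On $[t_{k+1},t_k]$ the function $u^{(n)}$ then drops by at
least $2^{n-k-1}A_n$, while its derivative is at least
$-2^{n+1-k}A_{n+1}$. Hence
$$ t_k-t_{k+1}\ge\frac{A_n}{4A_{n+1}}\ge\frac1{4Rm_k}. $$
The same bound holds for all larger $k$, which is impossible because
$\sum1/m_k=\infty$. Thus $t_k=a$ for all $k$, so all derivatives of $u$
are non-negative on $[0,a]$. By Taylor's formula,
$\sum u^{(n)}(0)\,a^n/n!\le u(a)$.
\end{proof}

\begin{theorem}\label{rich}
The function
$$ f(x):=\sum_{k=0}^\infty c_k\,e^{-2m_kx} $$
satisfies the $\cQ_M$-estimates on $[0,\infty)$. Its graph over $[0,1]$
is definable in $\R_{\cQ_M}$, but not by a quantifier-free
$\cL_{\cD}$-formula.
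\end{theorem}

\begin{proof}
We have $|f^{(n)}|\le s_n$ on $[0,\infty)$, so the first assertion
follows from~\eqref{s}. Since $M$ increases, the identity
$$ \frac1{n!}\,\frac{d^n}{dt^n}f(t^2)=
   \sum_{n/2\le j\le n}\binom{j}{n-j}(2t)^{2j-n}\,
   \frac{f^{(j)}(t^2)}{j!} $$
shows that $f(t^2)$ is of class $\cQ_M$ on $\R$. Hence the graph is
definable.

By~(i) and Corollary~\ref{graph}, it remains to show that
$\widehat f\notin\widehat{\cD}_1$. Suppose that $\widehat f=\widehat g$
with $g\in\cD_1$. Applying~(ii) to $g(-x)$, we find $p\ge1$ and
$u\in\cQ_1(M)$ with
$$ \widehat u(t)=\widehat f(-t^p)=
   \sum_{n=0}^\infty\frac{s_n}{n!}\,t^{pn}. $$
This series has non-negative coefficients, and it diverges because
$s_n/n!\ge M_n$. This contradicts Lemma~\ref{positive}.
\end{proof}

\end{document}
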